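# Large triangular holes on the hexagonal lattice: the exact range of rotational invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu showed that the correlation of two oppositely oriented triangular holes of side two in a sea of lozenges is asymptotically rotationally invariant. We let the holes grow. Consider a fixed number of triangular holes of total charge zero, with sides at most $k$ (even or odd) and mutual distances at least $d$. We determine their correlation up to a factor $1+O(k^2/d^2)$, and hence its asymptotics in the whole range $k=o(d)$. For two holes of side $k$, rotational invariance and Coulomb's law hold beyond distance $d$ if and only if $k^3=o(d)$.

## 1. Introduction

Draw the triangular lattice in $\mathbb C$ with unit edges and one family of lines vertical. Its unit triangles, the *monomers*, are the vertices of the hexagonal lattice. Two adjacent monomers form a *dimer*, or lozenge, and $\mathrm M(R)$ is the number of dimer tilings of a region $R$. A lattice triangle of side $k$ has *charge* $k$ if it points west, and $-k$ if it points east.

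Let $T_1,\dots,T_N$ be disjoint lattice triangles, with centers $z_j$ and with charges $q_j$ of sum zero. Put
$$z_{jl}=z_j-z_l,\qquad k=\max_j|q_j|,\qquad d=\min_{j\ne l}|z_{jl}|.$$
As in [C3], their *correlation* is
$$\omega=\lim_{L\to\infty}\frac{\mathrm M(\mathbb T_L\setminus (T_1\cup\dots\cup T_N))}{\mathrm M(\mathbb T_L)},\tag{1.1}$$
where $\mathbb T_L$ is the $L\times L$ torus. Following [K1], we take $L$ even and not divisible by 3.

Fisher and Stephenson [FS] conjectured that the correlation of two distant monomers on the square lattice is rotationally invariant. Ciucu [C1] proved a hexagonal analog: for two triangles of side two, $\omega\sim 3/(4\pi^2d^2)$. His definition differs from (1.1) but gives the same numbers (Remark 2.2). His theorem is a case of Coulomb's law
$$\omega\sim\prod_jC_{|q_j|}\prod_{j<l}|z_{jl}|^{q_jq_l/2},\qquad C_k=\frac{3^{k^2/8}}{(2\pi)^{k/2}}\,G\Big(\frac k2+1\Big)^2,\tag{1.2}$$
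where $G$ is the Barnes function. Ciucu obtained such a law for symmetric configurations in [C2], and for arbitrary fixed even sides in [C3]. He conjectured it for all fixed holes in [C4], and the constants $C_k$ are those of Ciucu and Fischer [CF]. The square lattice conjecture was proved by Dubédat [Du].

In these asymptotic results the holes keep their size. Large holes have been studied in bounded domains: see [C5] for strings of monomers on the axis of an Aztec rectangle, and [BGG] for lozenge tilings of domains with macroscopic holes. We ask how large the holes can be before (1.2) fails, and what replaces it.

**Theorem 1.1.** *For each $N\ge2$ there are constants $A,\varepsilon_0>0$, with $A\varepsilon_0\le\frac12$, such that for all configurations with $k\le\varepsilon_0d$,*
$$\omega=\prod_jC_{|q_j|}\prod_{j<l}|z_{jl}|^{q_jq_l/2}\,\exp\Big\{\sum_{m\ge3}\mathcal E_m+O\Big(\frac{k^2}{d^2}\Big)\Big\}.\tag{1.3}$$
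*The implied constant depends only on $N$. Here $\mathcal E_m$ is a homogeneous polynomial of degree $m$ in the charges, given by a finite recursion in Section 5. Its coefficients are rational in the $z_j,\bar z_j$, and homogeneous of degree $2-m$. One has $|\mathcal E_m|\le(Ak)^md^{2-m}$, and*
$$\mathcal E_3=\frac1{8\sqrt3}\operatorname{Re}\sum_j\bar z_j\Big\{q_j\Big(\sum_{l\ne j}\frac{q_l}{z_{jl}}\Big)^2-q_j^2\sum_{l\ne j}\frac{q_l}{z_{jl}^2}\Big\}.\tag{1.4}$$

Thus (1.2) holds whenever $k^3=o(d)$, with no condition on parities, directions or ratios of distances. This range is exact. For two holes of charges $q_1=k$ and $q_2=-k$, write $\omega_k(z)$ for the correlation, where $z=z_{12}=|z|e^{\mathrm i\theta}$.

**Corollary 1.2.** *For $k\le\varepsilon_0|z|$,*
$$\omega_k(z)=C_k^2\,|z|^{-k^2/2}\exp\Big\{\frac{k^3\cos3\theta}{4\sqrt3\,|z|}+O\Big(\frac{k^4}{|z|^2}\Big)\Big\}.\tag{1.5}$$
*As $d\to\infty$, with $k=k(d)$ arbitrary, the following are equivalent:*

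(i) *$\omega_k(z)\sim C_k^2|z|^{-k^2/2}$, uniformly for $|z|\ge d$;*

(ii) *$\omega_k(z)\sim\omega_k(z')$, uniformly for $|z|=|z'|\ge d$;*

(iii) *$k^3=o(d)$.*

Since $C_2^2=3/(4\pi^2)$, the case $k=2$ is the theorem of [C1], together with its first correction term.

**Remark 1.3.** The error term in (1.3) is optimal, because there is an oscillation of that order (Remark 8.2). We obtain no asymptotic formula for $k>\varepsilon_0d$, and we do not compute $\varepsilon_0$.

We move one hole a step at a time. As in [Du], the effect of a step is read off from a discrete holomorphic function with monodromy. We build this function from discrete exponentials [K2] and an $N\times N$ Riemann–Hilbert problem, which we treat by the method of Deift and Zhou [DZ], [De]. The local solutions are one-dimensional integrals, and this allows estimates that are uniform in $k$. The oscillations of successive steps are then summed with a tau function, in the manner of [JMU] and [SW].

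Throughout, $\varepsilon=k/d\le\varepsilon_0$, and constants depend only on $N$. We choose small numbers $\delta$, $r$, $\varepsilon_0$ in this order. The constants in $O(r)$ do not depend on $r$.

## 2. A determinant, and the ratio for one step

Let $\zeta=e^{2\pi\mathrm i/3}$. For $n=(n^0,n^1,n^2)\in\mathbb R^3$ put
$$q(n)=n^0+n^1+n^2,\qquad z(n)=(n^0+\zeta n^1+\zeta^2n^2)/\sqrt3.$$
The map $z$ identifies the plane $q(x)=0$ with $\mathbb C$, and the lattice lines are $x^a\in\mathbb Z$. For $n\in\mathbb Z^3$, the lines $x^a=n^a$ bound a closed triangle $T(n)$ of charge $q(n)$ and center $z(n)$. It is a point if $q(n)=0$. A configuration is thus a list $\mathbf n=(n_1,\dots,n_N)$.

Call the monomers of charge $1$ *black* and the others *white*. The neighbors of a white monomer $w$ are $w+(1,1,1)-e_a$, where $e_0,e_1,e_2$ is the standard basis, indexed modulo 3. Put $(KF)(w)=\sum_{m\sim w}F(m)$. Let $P$ be Kenyon's coupling function [K1], so that $KP=I$ and $P(m,w)\to0$ as $m-w\to\infty$.

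In the next lemma the holes may be any disjoint connected finite unions of closed monomers, with as many black as white monomers in all. Mark a lattice point in each hole. A choice of signs on the edges of the hexagonal lattice is *admissible* if finitely many signs are $-1$, and the product around a hexagon is $-1$ exactly when its center is the marked point of a hole with an odd number of monomers.

Obtain $\widetilde K$ from $K$ by inserting admissible signs, and then replacing the rows of the removed white monomers by the unit rows $\delta_m$, where $m$ runs over the removed black monomers. Then $\widetilde KP$ differs from $I$ in finitely many rows.

**Lemma 2.1.** *We have $\omega=|\det\widetilde KP|$. In particular, if one of two configurations of charge zero is translated to infinity, their joint correlation tends to the product of their correlations.*

*Proof.* A simple cycle of length $2l$ in the hexagonal lattice encloses a number of vertices congruent to $l-1$ modulo 2. Admissible signs compensate for the parity of the enclosed vertices that were removed, so they are Kasteleyn signs for the graph with holes.

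On the torus, the number of tilings is a signed combination of four determinants. Its coefficients depend only on the signed graph along two cuts that open the torus into a rhombus (see [Ts]). Taking the cuts far from the holes, we get the same coefficients with and without holes. So the ratio in (1.1) is $|\sum_{i=1}^4c_i\det(I+(\widetilde K-K)K_i^{-1})|$, where the $K_i$ are the four Kasteleyn matrices of $\mathbb T_L$. By [K1, §4.4], $\sum c_i=1$, $|c_i|\le1$, and $K_i^{-1}\to P$ entrywise. This proves the formula. The last assertion follows from the decay of $P$. ∎

**Remark 2.2.** The substitution $x=2-2\cos\theta$ turns the limit in [C1, Proposition 7.1] into $|c_r^2-c_{r-1}c_{r+1}|$. Here $r$ and $u$ are the parameters used there, and $c_m=\frac1\pi\int_0^{\pi/3}(2-2\cos\theta)^{u-1}\cos m\theta\,d\theta$. By [K1, §4.5], this is the determinant of Lemma 2.1 for the two monomers along the base of each triangle. So the two definitions agree.

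Fix $j$ with $q_j>0$, and $b\in\{0,1,2\}$. Put $n_j^\circ=n_j-e_b$, and $n_l^\circ=n_l$ for $l\ne j$. Let $\omega_a$ be the correlation after $n_j$ is replaced by $n_j^\circ+e_a$. Then $\omega_b=\omega(\mathbf n)$, while for $a\ne b$ the $j$th hole has moved by one step. The black monomer
$$m_a=n_j^\circ+e_a-(q_j-1)e_{a+1}$$
ends the row $T(n_j^\circ+e_a)\setminus T(n_j^\circ)$ and touches $T(n_j^\circ)$. Removing $T(n_j^\circ)\cup m_a$ forces dimers along the rest of this row, so $\omega_a$ can be computed with this smaller hole. Mark the vertices $p_l=n_l^\circ-q(n_l^\circ)e_0$. The same signs are then admissible for all three values of $a$.

**Lemma 2.3.** *Let $F$ be a function on black monomers that tends to zero at infinity and vanishes in the triangles $T(n_l^\circ)$. Suppose that, for some admissible signs, the signed sum of $F$ over the neighbors of each white monomer outside these triangles is zero. Then $|F(m_b)|\,\omega_a=|F(m_a)|\,\omega_b$.*

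*Proof.* The matrices $\widetilde K$ for $\omega_a$ and $\omega_b$ can be taken to differ in a single row, which is $\delta_{m_a}$ or $\delta_{m_b}$. Replace that row by $F(m_b)\delta_{m_a}-F(m_a)\delta_{m_b}$. Then $\widetilde KF=0$, and $KF$ has finite support.

The function $F-PKF$ is annihilated by $K$, so its Fourier transform is supported at two points. Since it tends to zero, it vanishes. Hence, unless $F=0$, the vector $KF$ is a nonzero null vector of $\widetilde KP$. The claim follows by linearity of the determinant in the replaced row. ∎

## 3. A Riemann–Hilbert problem

Put $u_a=\zeta^{-a}$ and
$$\ell_a(u)=\zeta^a(1-u/u_a),\qquad E_n(u)=\prod_a\ell_a(u)^{-n^a}.$$
Since $\ell_0+\ell_1+\ell_2=0$, the function $m\mapsto E_m(u)$ is annihilated by $K$.

Let $\xi=(1,-\rho,\rho-1)$ and $\tau=z(\xi)/|z(\xi)|$. If $\delta=\delta(N)$ is small, we can choose an irrational $\rho\in[\frac13,\frac23]$ so that every $z_{jl}$ makes an angle at least $\delta$ with the line $\tau\mathbb R$. Put $h(x)=\operatorname{Im}(z(x)/\tau)$, and number the holes so that $h(n_1)<\dots<h(n_N)$.

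Let $\Sigma$ be the curve $|\ell_0|=|\ell_1|^\rho|\ell_2|^{1-\rho}$ on the Riemann sphere. In the coordinate $y=-\ell_1/\ell_0$ it reads $|y|^\rho|y-1|^{1-\rho}=1$. It is an analytic Jordan curve, whose exterior is mapped conformally onto the exterior of the unit disc by $y^\rho(y-1)^{1-\rho}$. Let $D_+$ be the side containing $u_0$ and $D_-$ the side containing $u_1,u_2$. Subscripts $\pm$ denote boundary values from $D_\pm$.

For $u\in\Sigma$, the linear form $\log|E_x(u)|$ on the plane $q(x)=0$ vanishes at $\xi$. Therefore
$$|E_x(u)|=e^{-t(u)h(x)}\qquad(q(x)=0),\tag{3.1}$$
with a real function $t$ that vanishes only at $0$ and $\infty$. At $0$ the curve is tangent to the line $\operatorname{Re}(u\tau)=0$, the domain $D_+$ lies on the side $\operatorname{Re}(u\tau)>0$, and $t\sim\sqrt3\operatorname{Im}(u\tau)$. So $\Sigma$ consists of two arcs from $0$ to $\infty$: the arc $\Sigma_1$ where $t>0$, and the arc $\Sigma_2$ where $t<0$. Both arcs and both domains are invariant under $u\mapsto1/\bar u$.

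Put $\chi_l=(-1)^{q_l}$. Let $(\alpha_l,\beta_l)$ be $(\chi_l-1,1)$ if $q_l>0$, and $(1,\chi_l-1)$ if $q_l<0$. For a row vector $\psi$ consider the jump condition
$$\psi_{l+}-\psi_{l-}=\beta_lf_{l-1},\qquad\text{where}\quad f_l=\begin{cases}\sum_{i\le l}\alpha_i\psi_{i+}&\text{on }\Sigma_1,\\-\sum_{i>l}\alpha_i\psi_{i+}&\text{on }\Sigma_2.\end{cases}\tag{3.2}$$
It has the form $\psi_-=\psi_+J$, with $J$ real, bounded and constant on each arc. On $\Sigma_1$ the matrix $J$ is upper unitriangular. On $\Sigma_2$ it is lower triangular with diagonal $(\chi_l)$.

**Lemma 3.1.** *Let $\psi$ satisfy (3.2). Suppose each $\psi_lE_{n_l^\circ}$ is holomorphic in $D_\pm$ and continuous up to $\Sigma\setminus\{0,\infty\}$, and $(1+|u|)\psi$ grows at most logarithmically at $0$ and $\infty$. Then*
$$|(\psi_jE_{n_j^\circ})(u_b)|\,\omega_a=|(\psi_jE_{n_j^\circ})(u_a)|\,\omega_b.$$

*Proof.* Put $F_l(m)=\int_\Sigma f_lE_m\,du$ for $0\le l\le N$, so that $KF_l=0$. Writing $n=n_l^\circ$, consider the half-plane $A_l=\{x^0\le n^0\}$ and the wedge $B_l=\{x^1\le n^1,\ x^2\le n^2\}$, whose apex is $p_l$. By Cauchy's theorem,
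$$\int_\Sigma\psi_{l+}E_m\,du=0\quad(m\subset A_l),\qquad \int_\Sigma\psi_{l-}E_m\,du=0\quad(m\subset B_l).$$
Since $f_l-f_{l-1}=\alpha_l\psi_{l+}$ and $1+\alpha_l\beta_l=\chi_l$, we get
$$F_l=F_{l-1}\ \text{ on }A_l,\qquad F_l=\chi_lF_{l-1}\ \text{ on }B_l.\tag{3.3}$$
If $q_l>0$, then $\beta_l=1$, and so both functions vanish on $A_l\cap B_l=T(n_l^\circ)$.

The lines $p_l+\mathbb R\xi$ cut the plane into strips numbered $0,\dots,N$ from the bottom, the outer two being half-planes. Let $F=0$ in the triangles $T(n_l^\circ)$, and $F=F_l$ in the rest of strip $l$. Give the sign $\chi_l$ to the edges crossing the half-line $p_l+\mathbb R_+\xi$.

We check the equation at a white monomer $w$ in strip $l$, outside the triangles. A neighbor of $w$ can lie only in a triangle of positive charge that meets this strip, and there $F_l=0$. Next consider an edge that crosses the line through $p_i$ and has neither end in a triangle. The open right half of this line is interior to $B_i$, and the open left half is interior to $A_i\cup T(n_i^\circ)$. A white monomer in $A_i$ or $B_i$ has all its neighbors in the same set. So the black end of the edge lies in $B_i$ if the crossing is on the right, and in $A_i$ if it is on the left. By (3.3), the signed sum at $w$ equals $(KF_l)(w)=0$.

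Multiply $F$ and the equations by $\chi_1\cdots\chi_l$ in the part of strip $l$ to the right of a distant vertical line. Since $\chi_1\cdots\chi_N=1$, the signs become admissible.

We have $f_0=0$ on $\Sigma_1$ and $f_N=0$ on $\Sigma_2$. By (3.1) and dominated convergence, $F(m)\to0$ uniformly as $|h(m)|\to\infty$. If $m\to\infty$ with $h(m)$ bounded, then $F(m)\to0$ by the Riemann–Lebesgue lemma, because $\arg E_\xi$ is a regular parameter on $\Sigma$. Thus Lemma 2.3 applies.

Finally, $m_a$ lies in $A_j$ or in $B_j$, so $|F(m_a)|=|F_{j-1}(m_a)|$. We have $f_{j-1}=\psi_{j+}-\psi_{j-}$ and $E_{m_a}=E_{n_j^\circ}\ell_a^{-1}\ell_{a+1}^{q_j-1}$. The residue at $u_a$ gives
$$|F(m_a)|=2\pi\,3^{(q_j-1)/2}\,|(\psi_jE_{n_j^\circ})(u_a)|.\qquad∎$$

## 4. Laplace integrals

We now solve (3.2) near $u=0$. Put $\nu_j=q_j/2$ and fix square roots $\mu_j=\sqrt{\nu_j}$. Let $W\in\mathbb C^N$, put $W_{jl}=W_j-W_l$, and suppose that $D=\min_{j\ne l}|W_{jl}|$ is comparable to $d$. Consider
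$$S(s)=s-\sum_l\nu_l\log(s-W_l).$$
For $s=W_j+x$ this equals, up to an additive constant,
$$S_j(x)=x-\nu_j\log x-\varphi_j(x),\qquad\varphi_j(x)=\sum_{l\ne j}\nu_l\log(1+x/W_{jl}).$$
It has a critical point $x_j=\nu_j(1+O(\varepsilon))$. Put $s_j=W_j+x_j$ and $\gamma_j(W)=S_j(x_j)-\nu_j+\nu_j\log\nu_j$. By the implicit function theorem, $x_j/\nu_j$ and $\gamma_j/\nu_j$ are convergent power series in the quantities $\nu_l/W_{jl}$ and $\nu_j/W_{jl}$. The first terms are
$$\gamma_j=-\nu_j\sum_{l\ne j}\frac{\nu_l}{W_{jl}}+\frac{\nu_j^2}2\sum_{l\ne j}\frac{\nu_l}{W_{jl}^2}-\frac{\nu_j}2\Big(\sum_{l\ne j}\frac{\nu_l}{W_{jl}}\Big)^2+\cdots.\tag{4.1}$$
Define
$$U_{ij}=\frac{\mu_i}{(s_j-W_i)\sqrt{S''(s_j)}},$$
with the root for which $\mu_j\sqrt{S''(s_j)}$ is near 1. The columns of $U$ are normalized eigenvectors of the symmetric matrix $\operatorname{diag}(W)+\mu\mu^T$, for the distinct eigenvalues $s_j$. Hence
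$$U^TU=I,\qquad U=I+O(\varepsilon),\qquad U_{jj}=1+O(\varepsilon^2).\tag{4.2}$$

**Lemma 4.1.** *Let $W$ depend on a parameter, and let a dot denote the derivative. Conjugation by $U$ takes the derivative of $\operatorname{diag}(S(s_j))$ to the matrix $\mathcal B$ with entries*
$$\mathcal B_{il}=\mu_i\mu_l\frac{\dot W_{il}}{W_{il}}\quad(i\ne l),\qquad\mathcal B_{ii}=\dot W_i-\sum_{l\ne i}\nu_l\frac{\dot W_{il}}{W_{il}}.$$

*Proof.* For $s=s_j$ we have $\sum_l\nu_l/(s-W_l)=1$, and so
$$\sum_l\mathcal B_{il}\frac{\mu_l}{s-W_l}=\frac{\mu_i}{s-W_i}\Big(\dot W_i-\sum_l\frac{\nu_l\dot W_{il}}{s-W_l}\Big)=\frac{\mu_i}{s-W_i}\sum_l\frac{\nu_l\dot W_l}{s-W_l}.$$
The last sum is the derivative of the critical value $S(s_j)$. ∎

Now let $W_l=uZ_l(u)$, where the $Z_l$ are holomorphic in $|u|<2r$ and
$$Z_j-Z_l=\sqrt3\,z_{jl}\,(1+O(r)).\tag{4.3}$$
Cut the $Z$-plane along the half-lines $Z_l+\tau\mathbb R_+$, and take $\arg(Z-Z_l)$ in $(\arg\tau,\arg\tau+2\pi)$. For $u\in D_\pm$ with $|u|<2r$, define
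$$\Phi_{ij}(u)=\int e^{-uZ}\prod_l(Z-Z_l)^{\nu_l}\,\frac{\mu_i\,dZ}{Z-Z_i}.\tag{4.4}$$
If $q_j>0$, the path is the half-line from $Z_j$ in direction $\pm\tau$, taken on the lower side of the cut in the case $+$. If $q_j<0$, the path comes in along the same half-line, turns once clockwise around $Z_j$, and returns, the integrand being continued analytically.

We tilt the half-lines by at most $\delta/2$, so that $\operatorname{Re}u(Z-Z_j)\ge c|u||Z-Z_j|$ on them. This is possible up to the boundary of $D_\pm$ when $r$ is small, and no $Z_l$ is crossed.

Let $\kappa_j=\mu_j\int e^{-\sigma}\sigma^{\nu_j-1}d\sigma$, taken along $\mathbb R_+$ if $q_j>0$ and clockwise around $\mathbb R_+$ if $q_j<0$. Then $|\kappa_j/\mu_j|$ is $\Gamma(\nu_j)$ or $2\pi/\Gamma(1-\nu_j)$, so
$$\log|\kappa_j|=\nu_j\log k+O(k).\tag{4.5}$$
Let $\Lambda$ be the diagonal matrix with entries
$$\Lambda_j=W_j+\gamma_j(W)-\sum_{l\ne j}\nu_l\log(Z_j-Z_l)+\nu_j\log u-\log\kappa_j.\tag{4.6}$$
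Here $\log u$ is cut along $\Sigma_2$, with $\arg u+\arg\tau$ near $-3\pi/2$ on $\Sigma_1$ close to $0$. Since $\sum\nu_l=0$, the difference $\Lambda_j-S(s_j)$ is locally constant.

Call a matrix *negligible* if its entries are $O(\varepsilon/d)$ and its diagonal entries are $O(\varepsilon^2/d)$. This property is preserved under multiplication by matrices $I+O(\varepsilon)$. Since $k\ge1$, matrices of size $O(e^{-cd})$ are negligible.

**Lemma 4.2.** (a) *The rows of $\Phi$ satisfy (3.2), and $\Phi$ grows at most logarithmically at $0$.*

(b) *For $|u|=r$, the matrix $\Phi e^{\Lambda}-U$ is negligible.*

*Proof.* (a) For $u\in\Sigma_1$ tilt all half-lines downward, and for $u\in\Sigma_2$ tilt them upward. Let $f_l$ be the integral (4.4) along a path from left to right that passes above $Z_1,\dots,Z_l$ and below the other points, with its ends tilted likewise. Closing the path gives $f_0=0$ on $\Sigma_1$ and $f_N=0$ on $\Sigma_2$.

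If $q_l>0$, then $f_{l-1}=\Phi_{il+}-\Phi_{il-}$ and $f_l=\chi_l\Phi_{il+}-\Phi_{il-}$. If $q_l<0$, then $f_l-f_{l-1}=\Phi_{il+}$. In that case the difference of the two loops consists of the path of $f_{l-1}$ on two consecutive sheets, with opposite orientations, so $\Phi_{il+}-\Phi_{il-}=(\chi_l-1)f_{l-1}$. These relations give (3.2). The growth bound holds because the integrand is $e^{-uZ}O(1/Z)$ at infinity.

(b) Write $\nu=\nu_j$. The substitution $Z=Z_j+x/u$ gives
$$\Phi_{ij}e^{\Lambda_j}=\frac{\mu_i}{\kappa_j}\int e^{\gamma_j-S_j(x)}\frac{dx}{x+W_{ji}}.\tag{4.7}$$
As in Temme's method [Te], we bring the exponent to the form
$$S_j(x)-\gamma_j=\sigma-\nu\log\sigma,\qquad\sigma=xe^{\lambda(x)}.$$
This identity holds up to an additive constant if
$$\lambda(x)=-\frac{p(x)-p(\nu)}{x-\nu},\qquad p=\varphi_j+x(e^\lambda-1-\lambda).$$
On bounded holomorphic functions in $|x|<D/2$, the right side is a contraction of a ball of radius $O(\varepsilon)$. For its fixed point, $\sigma(x)$ is univalent in $|x|<D/3$, with $\sigma'=1+O(\varepsilon)$. The critical points correspond, so $\sigma(x_j)=\nu$ and the additive constant is zero.

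Consider the following contour in the $\sigma$-plane. For $\nu>0$ it is $\mathbb R_+$. For $\nu<0$ it is the circle $|\sigma|=|\nu|$ together with two copies of $[|\nu|,\infty)$. On it,
$$\int e^{-\sigma}\sigma^{\nu-1}(\sigma-\nu)\,d\sigma=0,\qquad\int|e^{-\sigma}\sigma^{\nu-1}|\,|\sigma-\nu|^2|d\sigma|\le C|\nu|\,|\kappa_j/\mu_j|.\tag{4.8}$$
The equality is an integration by parts. For $\nu>0$ the inequality is the variance of the gamma distribution. For $\nu<0$ its left side is $O(e^{|\nu|}|\nu|^{\nu+1/2})$, and Stirling's formula applies.

Deform the path of (4.7) so that it follows this contour as far as $\sigma=D/4$, then a circular arc to the original half-line, and then that half-line. On the last two pieces,
$$\operatorname{Re}x\ge c|x|,\qquad c\le|1+x/W_{jl}|\le1+|x|/D.$$
By (4.5), the integrand of (4.7), with its prefactor, is there at most $\exp\{-c|x|+Ck\log(|x|/k)\}$. These pieces contribute $O(e^{-cd})$.

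The first piece contributes
$$\frac{\mu_j}{\kappa_j}\int e^{-\sigma}\sigma^{\nu-1}a_i(\sigma)\,d\sigma,\qquad a_i(\sigma)=\frac{\mu_i}{\mu_j}\,\frac{\sigma x'(\sigma)}{x(\sigma)+W_{ji}}.$$
Since $S''(s_j)=\sigma'(x_j)^2/\nu$, we have $a_i(\nu)=U_{ij}$. In $|\sigma|<0.3D$ we have $a_j=1+O(\varepsilon)$ and $a_i=O(|\mu_i/\mu_j|)$. So on the contour $a_j''=O(\varepsilon/d^2)$ and $a_i''=O(|\mu_i/\mu_j|/d^2)$.

Expand $a_i$ to first order at $\nu$. For the constant and linear terms, restore the tail of the contour, at a cost $O(e^{-cd})$. By (4.8) the result is $U_{ij}+O(|\nu|\sup|a_i''|)$, which proves (b). ∎

## 5. The phases and the series $\sum\mathcal E_m$

Up to a constant factor of modulus one, $E_{n_j}=e^{V_j}$, where
$$V_j=-\sum_an_j^a\log(1-u/u_a)=\sqrt3\,z_ju+\frac{\sqrt3}2\bar z_ju^2+\frac{q_j}3u^3+\cdots.$$
We choose $W$ so that $\Lambda$ matches $V$ and is symmetric in the unit circle. Write $f^*(u)=\overline{f(1/\bar u)}$, entrywise for matrices. Let $\Pi_+,\Pi_0,\Pi_-$ extract the positive, zero and negative powers of a Laurent series. We identify vectors with diagonal matrices. Put $W=V+y$ and
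$$Q_j(y)=\gamma_j(W)-\sum_{l\ne j}\nu_l\log\frac{W_{jl}}{\sqrt3\,z_{jl}u}.$$
Consider the system
$$g=\Pi_-Q(y),\qquad y=g^*-\Pi_+Q(y).\tag{5.1}$$
It makes sense for all $n_j\in\mathbb R^3$, and it turns (4.6) into
$$\Lambda_j=V_j+\nu_j\log u+g_j+g_j^*+c_j,\qquad c_j=\Pi_0Q_j-\sum_{l\ne j}\nu_l\log(\sqrt3z_{jl})-\log\kappa_j.\tag{5.2}$$

**Lemma 5.1.** *The system (5.1) has a solution for which $Z=W/u$ satisfies (4.3), $Q=O(k)$, and $g$ is holomorphic and $O(k^2/d)$ in $|u|>r/2$. Each derivative in the centers gains a factor $O(1/d)$ in these bounds for $Q$ and $g$, and in the bounds (4.2).*

*Moreover $g=\sum_{m\ge2}g^{(m)}$, where $g^{(m)}$ is a homogeneous polynomial of degree $m$ in the charges and $|g^{(m)}|\le(Ck)^md^{1-m}$ for $|u|\ge r$. It is a polynomial in $1/u$, with coefficients rational in the $z_j,\bar z_j$ and homogeneous of degree $1-m$.*

*Proof.* Work in the Banach algebra of Laurent series with norm $\sum|f_m|(2r)^m$. Take $y=\Pi_+y$ in the ball $\|y\|<r^2d$. There $W_{jl}/(\sqrt3z_{jl}u)=1+O(r)$, so $Q$ is holomorphic in $y$, with
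$$\|Q\|=O(k),\qquad\|\Pi_-Q\|=\|\Pi_-\gamma\|=O(k^2/d).$$
Also $\|g^*\|\le\|g\|$. By Cauchy's estimate, (5.1) is a contraction on the ball of half the radius. The function $\gamma(W(u))$ is holomorphic and $O(k^2/d)$ for $r/4<|u|<2r$, which gives the assertion on $g$.

To get analytic dependence, regard $z_j,\bar z_j,q_j$ as independent complex variables. Regard $\tilde y(u)=\overline{y(\bar u)}$ as a second unknown, satisfying the same equations with $z$ and $\bar z$ exchanged. Then $g^*(u)=\tilde g(1/u)$, and the doubled system is holomorphic. The contraction argument still applies when $z_j,\bar z_j$ move by at most $cd$ and $|q_j|\le cd$. Cauchy's estimates give the bounds on the derivatives and on $g^{(m)}$.

The map $Q$ vanishes when all charges do. So (5.1) determines the parts of degree $m$ of $g$ and $y$ from the parts of $y$ of lower degree. Each Laurent coefficient is obtained by finitely many rational operations, since at zero charge $1/(V_j-V_l)$ has a simple pole at $0$. Homogeneity follows because (5.1) is invariant under simultaneous scaling of $\mathbf n$, $y$ and $g$. ∎

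On the space of real configurations with given charges, define the 1-form
$$\Upsilon=-2\operatorname{Re}\sum_{j,a}g_j(u_a)\,\mathrm dn_j^a.$$
Let $\Upsilon_m$ be the part coming from $g^{(m)}$. For $m\ge3$, define $\mathcal E_m$ to be $1/(2-m)$ times the value of $\Upsilon_m$ on the dilation field $\dot z_j=z_j$.

**Proposition 5.2.** *The $\mathcal E_m$ satisfy (1.4) and the bounds of Theorem 1.1, and $\Upsilon=\mathrm d\mathcal F$, where*
$$\mathcal F=\frac12\sum_{j<l}q_jq_l\log|z_{jl}|+\sum_{m\ge3}\mathcal E_m.$$

*Proof.* Let $\langle X,Y\rangle=\frac1{2\pi\mathrm i}\oint_{|u|=r}\operatorname{tr}(X'Y)\,du$. This form is antisymmetric. For diagonal $X,Y$ and any invertible $B(u)$,
$$\langle BXB^{-1},BYB^{-1}\rangle=\langle X,Y\rangle.\tag{5.3}$$
Taking residues at the $u_a$ gives $\Upsilon=2\operatorname{Re}\langle g,\mathrm dV\rangle$.

Let subscripts $s,t$ denote two derivatives in the centers. By Lemma 4.1 and (4.3),
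$$U\Lambda_sU^{-1}\ \text{ extends holomorphically to }|u|<2r.\tag{5.4}$$
Hence $\langle\Lambda_s,\Lambda_t\rangle=0$. By (5.2), this says $\langle g_s,V_t+g_t^*\rangle=\langle g_t,V_s+g_s^*\rangle$. The real part of $\langle g_s,g_t^*\rangle$ is symmetric in $s$ and $t$. So $\Upsilon$ is closed.

Under dilation of the centers, $\Upsilon_m$ has degree $2-m$. Therefore each $\Upsilon_m$ is closed, and Cartan's formula gives $\Upsilon_m=\mathrm d\mathcal E_m$ for $m\ge3$.

For the bounds, renumber the holes by increasing $\operatorname{Im}z_l$ and consider the path
$$z_l(t)=z_l+\mathrm ilt,\qquad t\ge0.\tag{5.5}$$
Along it the distances are at least $\max(d,t)$, and $\mathcal E_m\to0$ by homogeneity. Integrating $\Upsilon_m$ along it gives $|\mathcal E_m|\le(Ak)^md^{2-m}$.

We have $\sum_au_a^{-1}\mathrm dn_j^a=\sqrt3\,\mathrm dz_j$ and $\sum_au_a^{-2}\mathrm dn_j^a=\sqrt3\,\mathrm d\bar z_j$. By (4.1),
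$$g_j^{(2)}=-\frac{\nu_j}{\sqrt3\,u}\sum_{l\ne j}\frac{\nu_l}{z_{jl}},$$
so $\Upsilon_2$ is the differential of the first sum in $\mathcal F$.

The part of $y_j$ of degree one is $u\sum_{l\ne j}\nu_l\bar z_{jl}/(2z_{jl})+O(u^2)$. It follows that $g_j^{(3)}=X_j/u+Y_j/u^2$, where $X_j$ is linear in $\bar z$ and of degree $-3$ in $z$, and
$$Y_j=\frac16\Big\{\nu_j^2\sum_{l\ne j}\frac{\nu_l}{z_{jl}^2}-\nu_j\Big(\sum_{l\ne j}\frac{\nu_l}{z_{jl}}\Big)^2\Big\}.$$
Thus $\Upsilon_3$ is the sum of $-\sqrt3\sum_j(X_j\mathrm dz_j+Y_j\mathrm d\bar z_j)$ and its conjugate. These two forms have different weights under rotation, so each is closed. The homogeneous primitive of the first is linear in $\bar z$, and must therefore be $-\sqrt3\sum_j\bar z_jY_j$. This gives (1.4). ∎

## 6. The asymptotics of the ratio for one step

Let $\mathcal A$ be the annulus $r<|u|<1/r$. By (5.2), $e^{-\Lambda}$ continues meromorphically to $\mathcal A\setminus\Sigma_2$. It satisfies $(e^{-\Lambda})^*=e^{\mathrm i\eta}e^{-\Lambda}$, where
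$$e^{\mathrm i\eta_l}=e^{2\mathrm i\operatorname{Im}c_l}\prod_a(-u_a)^{n_l^a}.\tag{6.1}$$
Since all $2\nu_l$ are integers, $\eta=\eta(\mathbf n)$ modulo $2\pi$ does not depend on the branches in (5.2).

Let $M=U$ near the inner circle of $\partial\mathcal A$, and $M=U^*$ near the outer one. Let $\mathcal V$ be the convex set of diagonal matrices $v(u)$ that are holomorphic in the two discs $|u|<2r$ and $1/(2r)<|u|\le\infty$, and satisfy $|\operatorname{Re}v|\le1$. For real diagonal $\eta$, let $[\eta]\in\mathcal V$ equal $0$ on the first disc and $\mathrm i\eta$ on the second.

We use the small-norm theorem [De, Chapter 7]. On a finite union of smooth arcs meeting transversally, the Riemann–Hilbert problem with jump $I+X$ and value $I$ at infinity has a solution with $L^2$ boundary values, provided $\|X\|_\infty$ is small. The solution is a Neumann series. Its $m$th term is $m$-linear in $X$ and bounded by $(C\|X\|_\infty)^m$ away from the contour, and its linear term is the entrywise Cauchy transform of $X$. Consequently, if $X=O(\varepsilon)$ is changed by a negligible matrix, the solution changes by a negligible matrix away from the contour.

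For $v\in\mathcal V$, apply this to the jump $e^{-v}Me^v$ on $\partial\mathcal A$. Since this jump is analytic, we get a matrix $R_v=I+O(\varepsilon)$, holomorphic on $\overline{\mathcal A}$, such that
$$H_v=R_ve^{-v}M^{-1}\ \text{ extends holomorphically and invertibly to both complementary discs.}\tag{6.2}$$
By Liouville's theorem, (6.2) determines an invertible $R_v$ up to a constant left factor. All expressions below are unaffected by such a factor. Apart from the numbering of the holes, $g$, $\eta$ and $R_v$ do not depend on the choice of $\xi$.

**Proposition 6.1.** *Let $q_j>0$, and let $\mathbf n'$ be obtained from $\mathbf n$ by adding $e_a-e_b$ to $n_j$. With $R=R_{[\eta(\mathbf n)]}$,*
$$\omega(\mathbf n')=\omega(\mathbf n)\,\big|(R(u_b)^{-1}R(u_a))_{jj}\big|\,\exp\big\{-2\operatorname{Re}(g_j(u_a)-g_j(u_b))+O(\varepsilon^2/d)\big\}.$$

*Proof.* We seek a matrix solution of (3.2) in the form
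$$\Psi=\widetilde R\,\Phi\quad(|u|<r),\qquad\Psi=\widetilde R\,e^{-\Lambda}\quad(u\in\mathcal A),\qquad\Psi=\widetilde R\,e^{-\mathrm i\eta}\Phi^*\quad(|u|>1/r).$$
Since $J$ is real, $\Phi^*$ satisfies (3.2) near infinity. So $\widetilde R$ needs jumps only on $\partial\mathcal A$ and on $\Sigma\cap\mathcal A$. By Lemma 4.2, its jump on $\partial\mathcal A$ differs negligibly from $e^{-[\eta]}Me^{[\eta]}$.

Its jump on $\Sigma\cap\mathcal A$ is $e^{-\Lambda_+}Je^{\Lambda_-}$, which has unit diagonal. By (4.5) and (5.2),
$$\operatorname{Re}c_i=-\sum_{m\ne i}\nu_m\log(|z_{im}|/k)+O(k).$$
As $|z_{im}|/|z_{lm}|\le1+|z_{il}|/d$ for $m\ne i,l$, we get $\operatorname{Re}(c_i-c_l)=O(k\log(|z_{il}|/k))$. On $\Sigma\cap\mathcal A$ we have $|t|\ge c$, and the choice of $\xi$ gives $|h(n_i)-h(n_l)|\ge c|z_{il}|$. By (3.1) and the triangular form of $J$, the $(i,l)$ entry of the jump is therefore at most
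$$\exp\{-c|z_{il}|+Ck\log(|z_{il}|/k)\}=O(e^{-c'd}).$$

Hence $\widetilde R$ exists, and $\widetilde R-R$ is negligible at the points $u_a$. The estimates are uniform in $\rho\in[\frac13,\frac23]$. The jump of $\Psi$ is locally constant, so by Morera's theorem $\Psi$ continues analytically across $\Sigma\setminus\{0,\infty\}$ from either side.

Let $\psi$ be the $j$th row of $\ell_b(u)^{-1}\widetilde R(u_b)^{-1}\Psi(u)$. For $l\ne j$ the pole of $\ell_b^{-1}$ is cancelled by a zero of $(\widetilde R(u_b)^{-1}\widetilde R(u))_{jl}$. For $l=j$ it is cancelled because $E_{n_j^\circ}=\ell_bE_{n_j}$. So Lemma 3.1 applies. On the unit circle,
$$|\psi_jE_{n_j^\circ}|=\big|(\widetilde R(u_b)^{-1}\widetilde R(u))_{jj}\big|\,e^{-2\operatorname{Re}g_j(u)-\operatorname{Re}c_j},$$
and the proposition follows. ∎

## 7. The oscillating factor

The factor involving $R$ in Proposition 6.1 is $1+O(\varepsilon^2)$. Over $d$ steps this bound would lose $k^2/d$, which is too much once $k$ reaches $\sqrt d$. We show that these factors telescope.

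**Lemma 7.1.** *There is a function $\Theta$ on $\mathcal V$, with $\Theta(0)=0$, whose derivative at $v$ in the direction $\dot v$ is*
$$\Omega_v(\dot v)=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal A}\operatorname{tr}(R_v^{-1}R_v'\,\dot v)\,du.$$
*It is unchanged when the same constant is added to $v$ on both discs.*

*Proof.* Let $v$ depend affinely on $s$ and $t$, and take $\langle\ ,\ \rangle$ over $\partial\mathcal A$. By (6.2),
$$A_s:=Rv_sR^{-1}=R_sR^{-1}-H_sH^{-1}.$$
The first term is holomorphic in $\mathcal A$ and the second in the discs. The pairing of two terms of the same kind vanishes. Since $(R^{-1}R')_t=R^{-1}(R_tR^{-1})'R$, we get
$$\partial_t\Omega(v_s)-\partial_s\Omega(v_t)=\langle R_tR^{-1},A_s\rangle-\langle R_sR^{-1},A_t\rangle=\langle A_t,A_s\rangle.$$
By (5.3) this equals $\langle v_t,v_s\rangle=0$. So $\Omega$ is closed on the convex set $\mathcal V$. It vanishes on constants by Cauchy's theorem. ∎

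The next lemma is a version of Sato's formula [SW]. Let $I_j$ be the $j$th diagonal matrix unit. For real $s$ put $p=u_be^{\mathrm is}$ and
$$\lambda_s=I_j\log\frac{1-u/u_b}{1-u/p}\in\mathcal V,$$
with the branch that is continuous in $s$ and vanishes for $s=0$.

**Lemma 7.2.** *For every real diagonal $\eta$, with $R=R_{[\eta]}$,*
$$\Theta([\eta]+\lambda_s)-\Theta([\eta])=\log(R(u_b)^{-1}R(p))_{jj}.$$

*Proof.* Normalize $R(u_b)=I$. Let $\Pi=R(p)I_j/R_{jj}(p)$, a projection of rank one, and put
$$Y(u)=I-\Pi+\frac{u-p}{u-u_b}\,\Pi.$$
Then $YRe^{\lambda_s}$ is holomorphic and invertible at $p$ and at $u_b$, so it can serve as $\hat R=R_{[\eta]+\lambda_s}$. The only pole of $\partial_p\lambda_s$ is at $p$, with residue $I_j$. Hence the derivative of the left side with respect to $p$ is $(\hat R^{-1}\hat R')_{jj}(p)$. Now
$$(\hat R^{-1}\hat R')_{jj}=(R^{-1}R')_{jj}+\Big(\frac1{u-p}-\frac1{u-u_b}\Big)\Big(\frac{(R(u)^{-1}R(p))_{jj}\,R_{jj}(u)}{R_{jj}(p)}-1\Big).$$
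For $p\ne u_b$, its value at $u=p$ is $R_{jj}'(p)/R_{jj}(p)$. Integrating in $p$ gives the lemma. ∎

Since $\lambda_{2\pi}=[2\pi I_j]$, the function $\Theta([\eta])$ is $2\pi$-periodic in each $\eta_j$. Its partial derivatives are
$$\frac1{2\pi}\oint_{|u|=1}(R^{-1}R')_{jj}\,du=\frac1{2\pi}\oint_{|u|=1}\big((R^{-1}-I)R'\big)_{jj}\,du=O(\varepsilon^2).\tag{7.1}$$
Writing $\Theta_{\mathbf n}$ to show the dependence on the configuration, we obtain
$$\vartheta(\mathbf n):=\operatorname{Re}\Theta_{\mathbf n}([\eta(\mathbf n)])=O(\varepsilon^2).\tag{7.2}$$

**Proposition 7.3.** *In the setting of Proposition 6.1,*
$$\omega(\mathbf n')=\omega(\mathbf n)\exp\big\{\mathcal F(\mathbf n')-\mathcal F(\mathbf n)+\vartheta(\mathbf n')-\vartheta(\mathbf n)+O(\varepsilon^2/d)\big\}.$$

*Proof.* Let a dot denote the derivative at $\mathbf n$ in the direction $\mathbf n'-\mathbf n$, and choose $s=\pm2\pi/3$ so that $p=u_a$. Put
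$$\eta'=\eta+sI_j+2\operatorname{Im}\dot c,\qquad\phi=\dot g+\dot g^*,\qquad v=\lambda_s+\dot c-[\eta'-\eta].$$
On the inner disc $\lambda_s=\dot V$, and on the outer disc $\lambda_s=\dot V^*+\mathrm isI_j$. By (5.2), $v+\phi$ equals $\dot\Lambda$ on the inner circle and $\dot\Lambda^*$ on the outer one. By (5.4), $M(v+\phi)M^{-1}$ extends holomorphically to both discs. It follows from (6.2) that we may take
$$R_{[\eta']+tv}=R_{[\eta']}e^{-t\phi}\qquad(0\le t\le1).$$

We claim that $\Omega_{[\eta']}(v)=0$. In its integral we may replace $v$ by $v+\phi$, since $\phi$ is holomorphic in $\mathcal A$. Substituting $R_{[\eta']}=HMe^{[\eta']}$, the integrand becomes
$$\operatorname{tr}\big(H^{-1}H'M(v+\phi)M^{-1}\big)+\operatorname{tr}\big(M^{-1}M'(v+\phi)\big).$$
The first term integrates to zero by Cauchy's theorem in the discs. The second is zero because $M^{-1}M'$ is antisymmetric, by (4.2). This proves the claim. Therefore
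$$\Theta([\eta']+v)-\Theta([\eta'])=-\tfrac12\langle\phi,v\rangle=-\tfrac12\big(\phi_j(u_a)-\phi_j(u_b)\big).$$
On the unit circle $\phi=2\operatorname{Re}\dot g$. Also $[\eta']+v=[\eta]+\lambda_s+\dot c$. So Lemmas 7.1 and 7.2 give
$$\log\big|(R(u_b)^{-1}R(u_a))_{jj}\big|=\operatorname{Re}\big\{\Theta_{\mathbf n}([\eta'])-\Theta_{\mathbf n}([\eta])-\dot g_j(u_a)+\dot g_j(u_b)\big\}.\tag{7.3}$$

By Proposition 5.2 and the bound $\ddot g=O(\varepsilon^2/d)$,
$$\mathcal F(\mathbf n')-\mathcal F(\mathbf n)=-2\operatorname{Re}\big[g_j+\tfrac12\dot g_j\big]_{u_b}^{u_a}+O(\varepsilon^2/d).\tag{7.4}$$
By (6.1) and the bound $\ddot c=O(\varepsilon/d)$, we have $\eta(\mathbf n')=\eta'+O(\varepsilon/d)$ modulo $2\pi$. By Lemma 5.1, passing from $\mathbf n$ to $\mathbf n'$ changes $M$ negligibly, so it changes (7.1) by $O(\varepsilon^2/d)$. Periodicity then gives
$$\operatorname{Re}\Theta_{\mathbf n}([\eta'])=\vartheta(\mathbf n')+O(\varepsilon^2/d).$$
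Combining this with (7.3), (7.4) and Proposition 6.1 completes the proof. ∎

## 8. The asymptotics of the correlation $\omega$

To find the constant we need one direction in which the answer is known.

**Lemma 8.1.** *For each fixed $k$, we have $\omega_k(z)\sim C_k^2|z|^{-k^2/2}$ along some sequence $z\to\infty$.*

*Proof.* For $k=2s$, apply [C3, Theorem 2.1] to two horizontal strings of $s$ contiguous triangles of side two. These strings force triangles of side $2s$. The theorem gives
$$\omega_k(z)\sim\Big(\frac{\sqrt3}{2\pi}\Big)^{2s}3^{s(s-1)}\,G(s+1)^4\,|z|^{-2s^2},$$
as required.

Let $k$ be odd. Let $(m_i,w_i)$, $i\in\mathbb Z$, be the consecutive edges crossing a vertical lattice line. Removing $m_1,\dots,m_k$ and $w_{L+1},\dots,w_{L+k}$ forces two opposite triangles of side $k$. Admissible signs are obtained by changing the sign of the edges with $k<i\le L$. By Lemma 2.1,
$$\omega=2^{-k}\,\big|\det\big(\delta_{il}-2P(m_i,w_l)\big)_{1\le i\le L,\ k<l\le L+k}\big|.$$
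By [K1, §4.5], $P(m_i,w_l)=\frac1{2\pi}\int_{2\pi/3}^{4\pi/3}e^{\mathrm i(i-l)\theta}d\theta$. Up to transposition, we have the Toeplitz determinant $D_L$ with symbol $e^{\mathrm ik\theta}(1-2\cdot\mathbf 1_{[2\pi/3,4\pi/3]})$. This is a unimodular symbol with two pure Fisher–Hartwig jumps, at $\zeta$ and $\bar\zeta$, both of parameter $\beta=k/2$.

For two equal real non-integer parameters, Ehrhardt's theorem [DIK, Theorem 1.1] states that
$$|D_L|\sim L^{-2\beta^2}\,|\zeta-\bar\zeta|^{2\beta^2}\,G(1+\beta)^2G(1-\beta)^2.$$
The reflection formula for $\Gamma$ gives $|G(1-k/2)|=\pi^{-k/2}G(1+k/2)$, and the lemma follows. ∎

*Proof of Theorem 1.1.* Put $\Xi=\omega e^{-\mathcal F}$. Move one hole by a distance at most $d/4$, in $O(d)$ steps. If its charge is positive, Proposition 7.3 and (7.2) show that $\Xi$ is multiplied by $e^{O(k^2/d^2)}$. The same holds for negative charge, because $\omega$ and $\mathcal F$ are invariant under $\mathbf n\mapsto-\mathbf n$.

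Follow the path (5.5) through integer values of $t$. At each stage increase $t$ by $\lfloor\max(d,t)/(10N)\rfloor$, moving the holes one at a time. The errors are dominated by a geometric series. So $\Xi$ has a limit $C(\mathbf q)\ge0$ along the path, and
$$\Xi(\mathbf n)=C(\mathbf q)\,e^{O(k^2/d^2)}.\tag{8.1}$$
The limit depends only on the list of charges $\mathbf q$. Indeed, the configurations reached at time $t$ from two starting points can be joined by $O(1)$ moves of the above kind, with all distances comparable to $t$.

Take configurations with charge lists $\mathbf q$ and $\mathbf q'$, each of sum zero. Translate one of them to infinity, and then let the distances within each of them tend to infinity. In the first limit the mixed Coulomb factors have product tending to 1. In the second, $\sum\mathcal E_m=O(k^3/d)$ tends to 0. By Lemma 2.1 and (8.1),
$$C(\mathbf q\cup\mathbf q')=C(\mathbf q)C(\mathbf q').$$
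We also have $C(-\mathbf q)=C(\mathbf q)$. Using Lemma 8.1, we get
$$C(\mathbf q)^2=C(\mathbf q\cup-\mathbf q)=\prod_jC(q_j,-q_j)=\prod_jC_{|q_j|}^2.$$
Together with (8.1) and Proposition 5.2, this proves the theorem. ∎

*Proof of Corollary 1.2.* For two holes, (1.4) equals $k^3\operatorname{Re}(\bar z/z^2)/(4\sqrt3)$. This gives (1.5), and hence (iii)⇒(i). Clearly (i)⇒(ii).

For a positive integer $m\equiv2k\pmod3$, both $z=7m/\sqrt3$ and $z'=(8+5\zeta)m/\sqrt3$ are possible separations. They have exactly the same modulus, and the values of $\cos3\theta$ are $1$ and $-143/343$. Choose the least such $m$ with $|z|\ge\max(d,Bk)$, where $B$ is a large constant. By (1.5),
$$\log\frac{\omega_k(z)}{\omega_k(z')}\ge\frac{c\,k^3}{\max(d,Bk)}.$$
This can tend to zero only if $k^3=o(d)$. So (ii)⇒(iii). ∎

**Remark 8.2.** The error in (1.3) cannot be reduced. Let $N=2$ and $\beta=-\mu_1\mu_2/(\sqrt3\,z_{12})$. Up to additive constants and $O(\varepsilon^2)$, the linear term of the Neumann series gives
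$$R_{12}=\beta/u+e^{-\mathrm i(\eta_1-\eta_2)}\bar\beta u,\qquad R_{21}=-\beta/u-e^{\mathrm i(\eta_1-\eta_2)}\bar\beta u.$$
By (7.1),
$$\Theta([\eta])=\frac{k^2}{6d^2}\big(\cos(\eta_1-\eta_2)-1\big)+O(\varepsilon^3).$$
By (6.1), each step of the positive hole in a fixed direction changes $\eta_1-\eta_2$ by the same angle $\pm2\pi/3$, up to $O(\varepsilon)$. By Proposition 7.3, $\log\Xi$ therefore varies by at least $ck^2/d^2$ over three consecutive positions.
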